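\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{xcolor}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=darkblue]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{M\"obius inversion for Grothendieck polynomials via bubble sort}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Schubert polynomial $\mfS_w$ is the lowest-degree part of the Grothendieck polynomial $\mfG_w$. When no monomial is repeated in $\mfS_w$, the rest of $\mfG_w$ can be recovered from the M\"obius function of a poset of exponent vectors. This was conjectured by K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, and proved by O.~Pechenik and M.~Satriano using theorems of M.~Brion and A.~Knutson on multiplicity-free subvarieties. We give an elementary proof whose only input is the pipe dream formula. The idea is to read pipe dreams as runs of a bubble sort in which swaps may be refused.
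\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Each permutation $w\in S_n$ indexes a Schubert variety in the variety of complete flags in $\C^n$. A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS:Schubert,LS:Grothendieck} represented its classes in cohomology and in $K$-theory by two elements of $\Z[x_1,\dots,x_n]$, the \newword{Schubert polynomial} $\mfS_w$ and the \newword{Grothendieck polynomial} $\mfG_w$. The first is the lowest-degree part of the second, and its degree is the number $\ell(w)$ of inversions of $w$. Both are generating functions for pipe dreams \cite{FK,KM:subword,KM:Grobner}.

Call $\mfS_w$ \newword{multiplicity-free} if each of its coefficients is $0$ or $1$; the permutations for which this happens are determined in \cite{FMS}. For such $w$, K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier \cite[Conjecture~1.5]{MSSD} predicted that the coefficients of $\mfG_w$ are, up to sign, values of a M\"obius function.

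To state their formula, write $\xx^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, let $\supp(\mfG_w)$ be the set of exponent vectors occurring in $\mfG_w$, and order $\Z^n$ componentwise. The \newword{Rothe diagram} $D(w)$ has a box in row $j$ and column $w(k)$ whenever $j<k$ and $w(j)>w(k)$. Filling in each column above its lowest box gives a diagram $\overline{D(w)}$, whose row sizes form a vector $\gamma=\wt(\overline{D(w)})$. Thus $\gamma_i$ counts the entries of the string $w(i)w(i+1)\dots w(n)$ that have a larger entry somewhere before them in that string. Let $P_w$ be the poset obtained by adjoining a least element $\widehat{0}$ to
\[
\{\beta\in\Z^n\mid \alpha\leq\beta\leq\gamma\text{ for some }\alpha\in\supp(\mfG_w)\},
\]
and let $\mu_w$ be its M\"obius function.

\begin{theorem}[{\cite[Theorem~1]{PS}}]\label{thm:main}
For every $w\in S_n$ such that $\mfS_w$ is multiplicity-free,
\[
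\mfG_w=-\sum_{\beta\in P_w\smallsetminus\widehat{0}}\mu_w(\widehat{0},\beta)\,\xx^\beta.
\]
\end{theorem}

We know of two earlier proofs, both geometric. O.~Pechenik and M.~Satriano \cite{PS} pull the Schubert variety back to a product of projective spaces. There they apply A.~Knutson's M\"obius formula \cite{Knutson}, which rests on M.~Brion's degeneration theorem for multiplicity-free subvarieties \cite{Brion}, and they finish with the bound on $\supp(\mfG_w)$ from \cite[Theorem~1.2]{MSSD:orthodontia}. F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi, and J.~Monta\~no \cite{CCMM} reprove Knutson's formula for products of projective spaces by shelling the complex of a generic initial ideal. This route needs an algebraic form of Brion's theorem, the polymatroid property of multidegrees, and the description of $\mfG_w$ by matrix Schubert varieties \cite{KM:Grobner}. In a related direction, X.~Han, S.~Ma, and S.~C.~C.~Sun \cite{HMS} recently proved the identity \eqref{eqn:box} below for arbitrary $w$ when $\xx^\beta$ is a monomial of top degree in $\mfG_w$.

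In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main} from the pipe dream formula alone, with no geometry, commutative algebra, polymatroid theory, or pattern avoidance. We write $\mfG_w$ as a sum over the ways of bubble sorting $w$ when swaps may be refused. The new ingredient is statement \eqref{eqn:key}: if $\mfS_w$ is multiplicity-free, then a refusal is always the last free choice in its pass. Otherwise, a commutation or braid relation would produce a repeated monomial. The M\"obius recursion then says that a greedy way of sorting exists and is unique. Section~\ref{sec:example} illustrates the argument.

The framework is borrowed. Our sortings are reduced pipe dreams read from the bottom row up, and formula \eqref{eqn:sortings}, which we rederive, is the expansion by absorbable reflections of A.~Knutson and E.~Miller \cite[Theorem~4.4 and \S5]{KM:subword}, who credit C.~Lenart with suggesting it. Moving a swap to an earlier step is a flip in their subword complex; greedy flips in sorting networks are studied by V.~Pilaud and M.~Pocchiola \cite{PP}. Tracking bubble sort by an inversion table is classical \cite[\S5.2.2]{Knuth}. In the multiplicity-free case, the summands of \eqref{eqn:sortings} play the role of the stalactites of \cite{CCMM}.

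\section{Proof of \autoref{thm:main}}\label{sec:proof}

We write permutations in one-line notation, and let $us_a$ denote $u$ with the entries in positions $a$ and $a+1$ exchanged. Let $Q$ be the list of pairs $(i,a)$ with $1\leq i\leq a<n$, ordered by increasing $i$ and, for fixed $i$, by decreasing $a$. A sublist $E$ determines a permutation $\delta(E)$: begin with the identity and, for each $(i,a)\in E$ in turn, exchange the entries in positions $a$ and $a+1$ if they are in increasing order. The \newword{pipe dream formula} of S.~Fomin and A.~N.~Kirillov \cite{FK} (see also \cite[Corollary~5.4]{KM:subword}) states that, for all $w\in S_n$,
\begin{equation}\label{eqn:FK}
\mfG_w=\sum_{\substack{E\subseteq Q\\ \delta(E)=w}}(-1)^{|E|-\ell(w)}\prod_{(i,a)\in E}x_i.
\end{equation}

Reading $Q$ backwards gives a version of bubble sort. Starting from $w$, make \newword{passes} numbered $n-1,n-2,\dots,1$, in that order. Pass $i$ consists of the \newword{steps} $a=i,i+1,\dots,n-1$. At step $a$, if the entries in positions $a$ and $a+1$ are in decreasing order, then we are \newword{offered} their swap, which we may accept or refuse. The right-hand entry at step $a$ is the one that began the pass in position $a+1$, so each entry has at most one chance per pass to move left. A \newword{sorting} of $w$ is a sequence of choices that ends at the identity. For a sorting $R$, let $\wt(R)_i$ and $r_i(R)$ be the numbers of offers accepted and refused in pass $i$ (both are $0$ for $i=n$). We call $\wt(R)\in\Z^n$ the \newword{weight} of $R$. Then
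\begin{equation}\label{eqn:sortings}
\mfG_w=\sum_{R}\xx^{\wt(R)}\prod_{i=1}^n(1-x_i)^{r_i(R)}\qquad\text{and}\qquad\mfS_w=\sum_R\xx^{\wt(R)},
\end{equation}
where $R$ ranges over the sortings of $w$. Indeed, let $G_k(u)$ be the sum \eqref{eqn:FK} for the permutation $u$, restricted to sublists of the first $k$ pairs of $Q$. If the $k$th pair is $(i,a)$, then separating the sublists that use it gives
\[
G_k(u)=\begin{cases}
G_{k-1}(u) & \text{if } u(a)<u(a+1),\\
x_i\,G_{k-1}(us_a)+(1-x_i)\,G_{k-1}(u) & \text{if } u(a)>u(a+1).
\end{cases}
\]
Since $G_0(u)$ is $1$ for the identity and $0$ otherwise, iterating yields the first formula. Every sorting makes exactly $\ell(w)$ swaps, so the second follows by taking terms of lowest degree.

We next determine which offers can be refused. The \newword{debt} of an entry is the number of larger entries currently to its left. If $p$ stands to the left of $q$ and $p>q$, then $p$ has smaller debt than $q$; for adjacent entries, the converse also holds. A swap lowers the debt of the entry moving left by $1$ and changes no other debt. Call an entry \newword{urgent} in pass $i$ if it begins that pass with debt $i$. An offer is \newword{forced} if its right-hand entry is urgent, and \newword{optional} otherwise. We claim that
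\begin{equation}\label{eqn:forced}
\textit{a sequence of choices is a sorting if and only if it accepts every forced offer.}
\end{equation}
The condition is necessary, because an urgent entry must move left in every remaining pass. Conversely, suppose it holds, and suppose that all debts are at most $i$ when pass $i$ begins, as is true for $i=n-1$. Just before step $a$, the first $a$ entries have debts less than $i$. This is clear for $a=i$. It persists because an urgent entry in position $a+1$ has larger debt than its left neighbour, so it is offered a swap and its debt drops to $i-1$. Hence all debts are at most $i-1$ when the pass ends. After pass $1$ all debts vanish, which proves \eqref{eqn:forced}.

This argument also shows that, in a sorting, each urgent entry takes part in exactly one step of the pass, moves left at that step, and is therefore urgent again in the next pass. In particular, neither entry of an optional offer is urgent, and the number of forced swaps in a pass is the number of urgent entries.

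From now on, assume that $\mfS_w$ is multiplicity-free. We use this hypothesis only to show that
\begin{equation}\label{eqn:key}
\textit{in a sorting of $w$, a refusal is never followed by an optional offer in the same pass.}
\end{equation}
Suppose instead that a sorting refuses to swap $p>q$ in pass $i$, and that the next optional offer of that pass is to swap $p'>q'$. Call these entries \newword{marked}, and pause the sorting just before the refusal. Only forced swaps occur between the two offers, and they preserve the relative order of the nonurgent entries. So, ignoring urgent entries, the marked entries now form either two blocks $pq$ and $p'q'$ of consecutive entries or, if $p'=q$, a single block $pqq'$. In the first case, consider the two plans
\begin{align*}
p_2\,q_1\cdots p'_2\,q'_1&\longrightarrow q_1\,p_1\cdots p'_1\,q'_0\longrightarrow q\,p\cdots q'\,p',\\
p_2\,q_1\cdots p'_2\,q'_1&\longrightarrow p_1\,q_0\cdots q'_1\,p'_1\longrightarrow q\,p\cdots q'\,p',
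\end{align*}
and in the second case, consider the two plans
\begin{align*}
p_3\,q_2\,q'_1&\longrightarrow q_2\,p_2\,q'_0\longrightarrow q_1\,q'_0\,p_1\longrightarrow q'\,q\,p,\\
p_3\,q_2\,q'_1&\longrightarrow p_2\,q'_1\,q_1\longrightarrow q'_1\,p_1\,q_0\longrightarrow q'\,q\,p.
\end{align*}
The successive arrows are swaps scheduled for passes $i$, $i-1$, and (in the second case) $i-2$. A subscript $s$ just before the arrow for pass $j$ means that the entry begins pass $j$ with debt at most $j-s$. The initial subscripts are valid because no marked entry is urgent and debts increase along inversions. Thereafter, an entry keeps its subscript if it moves left and loses $1$ otherwise. Since debts are nonnegative, the initial subscript of $p$ shows that the scheduled passes exist.

Resume sorting according to either plan: accept the scheduled swaps and all forced offers, and refuse everything else. By \eqref{eqn:forced}, the result is a sorting. We check, pass by pass, that each scheduled swap really is offered and is the only leftward move of a marked entry in its pass. In pass $i$, this holds by our choice of the two offers. Suppose it holds before pass $j<i$, in which $z$ is scheduled to move left past $y$. The subscripts show that no marked entry other than $z$ can be urgent, so no other marked entry moves left. An entry between $y$ and $z$ either was inside their block when we paused or has entered it by moving left in a forced swap; either way, it is urgent. Also, $y$ lies in a position greater than $j$, since it did when we paused and the first $j$ positions are still untouched. Hence pass $j$ reaches $y$, carries it past the intervening urgent entries, and offers to swap it with $z$, as required.

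Now compare the two sortings, counting each swap by the entry that moves left. After the pause, an unmarked entry moves left exactly when it is urgent. This depends only on its own debt, so it moves left in the same passes under both plans. The marked entries contribute exactly one swap to each scheduled pass. Each of them finishes the two plans with the same debt, and from then on it too moves left exactly when urgent. Thus the two sortings have equal weight. They answer the offer to swap $p$ and $q$ differently, so by \eqref{eqn:sortings} some coefficient of $\mfS_w$ is at least $2$. This contradiction proves \eqref{eqn:key}.

Write $\mfG_w=\sum_\alpha c_\alpha\xx^\alpha$ and fix $\beta\in P_w\smallsetminus\widehat{0}$. We will show that
\begin{equation}\label{eqn:box}
\sum_{\alpha\leq\beta}c_\alpha=1.
\end{equation}
Call a sorting $R$ \newword{tight} if $\wt(R)\leq\beta$ and $\wt(R)_i=\beta_i$ for every pass $i$ containing a refusal. By \eqref{eqn:forced} and \eqref{eqn:key}, each $r_i(R)$ is $0$ or $1$. So the summand of $R$ in the formula \eqref{eqn:sortings} for $\mfG_w$ has one factor $x_i^m$ or $x_i^m-x_i^{m+1}$ for each $i$, where $m=\wt(R)_i$. It therefore contributes $1$ to the left side of \eqref{eqn:box} if $R$ is tight, and $0$ otherwise. We must show that exactly one sorting is tight.

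For uniqueness, suppose that tight sortings $R$ and $R'$ first differ at an offer in pass $i$, which $R$ refuses and $R'$ accepts. They make the same number of forced swaps in this pass, and by \eqref{eqn:key}, $R$ makes no optional swap in the rest of it. Hence $\wt(R')_i>\wt(R)_i=\beta_i$, a contradiction.

For existence, note that $\beta$ lies above an element of $\supp(\mfG_w)$, so by \eqref{eqn:sortings} some sorting has weight at most $\beta$. Number all the steps chronologically, and choose such a sorting $R$ minimizing the sum of the times of its swaps. Suppose that $R$ refuses to swap $p>q$ in a pass $i$ with $\wt(R)_i<\beta_i$. It must swap $p$ with $q$ at some later step. Make this swap at the refused step instead, and keep all other swaps at their original steps. This only interchanges the values $p$ and $q$ between the two steps, so we still end at the identity. As we use just $\ell(w)$ swaps, each of them removes an inversion, and so we have a sorting. Its weight is at most $\beta$ and its sum of times is smaller, a contradiction. Thus $R$ is tight, and \eqref{eqn:box} holds.

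Finally, we check that $\supp(\mfG_w)\subseteq P_w$. Up to the end of pass $i$, a sorting only rearranges $w(i),\dots,w(n)$, and it never creates an inversion. So the right-hand entry of each offer in pass $i$ is among the entries counted by $\gamma_i$. Different offers in a pass have different right-hand entries, whence $\wt(R)_i+r_i(R)\leq\gamma_i$. By \eqref{eqn:sortings}, every $\alpha\in\supp(\mfG_w)$ satisfies $\alpha\leq\gamma$, as needed. (This recovers the bound of \cite[Theorem~1.2]{MSSD:orthodontia}.) The sum in \eqref{eqn:box} may therefore be taken over $\alpha\in P_w$ with $\widehat{0}<\alpha\leq\beta$. By the definition of the M\"obius function, this unitriangular system of equations has the unique solution $c_\alpha=-\mu_w(\widehat{0},\alpha)$, and Theorem~\ref{thm:main} follows. \qed

\section{An example}\label{sec:example}

Take $w=1432$, for which $\gamma=(2,2,1,0)$. There are five sortings. The table lists the permutation after each pass, the summand of $\mfG_w$ in \eqref{eqn:sortings}, and the elements $\beta\in P_w$ for which the sorting is tight, with $(a,b,c,0)$ abbreviated to $abc$.
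\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc|l|l}
\text{pass }3&\text{pass }2&\text{pass }1&\text{summand}&\text{tight for}\\ \hline
1423&1234&1234&x_2^2x_3&021,\ 121,\ 221\\
1423&1243&1234&x_1x_2x_3(1-x_2)&111,\ 211\\
1423&1423&1234&x_1^2x_3(1-x_2)&201\\
1432&1324&1234&x_1x_2^2(1-x_3)&120,\ 220\\
1432&1423&1234&x_1^2x_2(1-x_2)(1-x_3)&210
\end{array}
\]
The five weights are distinct, and each of the nine elements of $P_w\smallsetminus\widehat{0}$ appears once in the last column. Adding the summands gives
\[
\mfG_{1432}=\mfS_{1432}-2x_1x_2^2x_3-2x_1^2x_2x_3-x_1^2x_2^2+x_1^2x_2^2x_3,
\]
in agreement with the values $2,2,1,-1$ of $\mu_w(\widehat{0},\beta)$ at $\beta=121,211,220,221$.

Both cases in the proof of \eqref{eqn:key} occur in $S_5$. For $w=13254$, refuse every offer before pass $2$; the blocks $32$ and $54$ then give two sortings contributing $x_1x_2$ to $\mfS_w$. For $w=12543$, refuse the offer in pass $4$; the block $543$ then gives two sortings contributing $x_1x_2x_3$.

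\end{document}
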